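\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\fP}{\mathfrak P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\Large\bf Rayleigh triangles and division with remainder}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\begin{quotation}
We give a short proof of Neretin's theorem on projective systems of measures
on Rayleigh triangles, and of his ultra-beta-integrals for all admissible
complex parameters. A row of a triangle is regarded as a monic polynomial.
One division with remainder lowers its degree by one and splits off
Euler's beta-integral. The proof uses no partial fractions,
no Cauchy determinant and no Dirichlet integrals.
\end{quotation}}

{\bf 0.1. Integration over interlacing points.}
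The oldest integral over interlacing points is Euler's beta-integral,
in which one point moves between two fixed nodes.
Dixon \cite{Dix} and Anderson \cite{And} evaluated its analog with
any number of nodes and one moving point in each gap;
see \cite{FW} for the history.
Neretin \cite{Ner} found versions for the half-line and the line and applied
them to the successive rows of a triangular array. He obtained the
{\it ultra-beta-integrals} and a projective system of measures
interpolating the Hua--Pickrell measures. For later work on such systems
see \cite{AN}.

The standard evaluation of these integrals is Anderson's; see also
\cite[Chapter 8]{AAR} and \cite{FR1}, \cite{FR2}.
For Neretin's integrals it has four stages \cite[\S 2]{Ner}.
One expands a rational function in partial fractions and takes the residues
as coordinates. One computes the Jacobian by a Cauchy or a Vandermonde
determinant. One expresses the weight through the residues and makes a second
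substitution. Finally, one evaluates a multidimensional Dirichlet integral,
which for the line is of a special complex type.

The Dixon--Anderson integral can also be written as a determinant of
one-dimensional integrals \cite{Var}, \cite{RZ}, or obtained from the case of
unit parameters by merging nodes and analytic continuation \cite[\S 2]{Rai}.

\smallskip

{\bf 0.2. Purpose of the paper.}
We replace the four stages by the identity
\begin{equation}
P(x)=(1+v)(x-t)\,Q(x)-v\,A(x). \tag{0.1}
\end{equation}
Here the roots of $P$ are the moving points, $t$ is the last node, and
the fixed polynomial $A$ vanishes at all other singular points of the weight.
Thus $P$ is divided by $x-t$, and the remainder is taken to be a multiple of $A$.
The quotient $Q$ ranges over the domain of the same integral with one node
fewer, while $v$ ranges over $(0,\infty)$. The Jacobian matrix is triangular,
and the variables $v$ and $Q$ separate in the integrand.
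Neither limits nor analytic continuation in the parameters are needed.

The idea of integrating over the coefficients of a polynomial is
Anderson's. Iteration of (0.1) ends in the variables that one would get
by evaluating the Dirichlet integral one variable at a time. The gain is that
they are reached without constructing the Dirichlet coordinates or the Dirichlet
integral. Formula (0.1) resembles the random three-term recurrences of Forrester
and Rains \cite[\S 4.2]{FR1}, \cite[\S 5.2]{FR2}. Those recurrences link
different rows and are deduced from the Dixon--Anderson density, whereas (0.1)
acts within one row and is used to evaluate the integral.

\medskip

{\large\bf \S\,1. Main results}

\medskip

{\bf 1.1. Rayleigh triangles.}
Let $J\subset\R$ be an open interval. The space $\cR_n(J)$ consists of the arrays
$\cL=(\lambda_{j\alpha})_{1\le\alpha\le j\le n}$ with entries in $J$ such that
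$$\lambda_{(j+1)\alpha}<\lambda_{j\alpha}<\lambda_{(j+1)(\alpha+1)} .$$
It carries the Lebesgue measure $d\cL$. Allowing equalities, as in \cite{Ner},
adds only a null set. We write $\Delta(\mu)=\prod_{p<q}(\mu_q-\mu_p)$.

\smallskip

{\bf 1.2. Two weights.}
We treat the following cases together. The parameters $\sigma,\tau$ are complex,
and powers have their principal values.
$$
\begin{array}{c|c|c|c|c|c}
 & J & s(x) & \rho(x) & d & g\\ \hline
{\rm I} & (0,\infty) & x(1+x) & x^{\sigma-1}(1+x)^{-\tau} & \tau-\sigma
  & \dfrac{\Gamma(\sigma)^{\mathstrut}}{\Gamma(\tau)}\\[10pt]
{\rm II} & \R & 1+x^2 & (1+ix)^{-\sigma}(1-ix)^{-\tau} & \sigma+\tau-1
  & \dfrac{\pi\,2^{2-\sigma-\tau}}{\Gamma(\sigma)\Gamma(\tau)}
\end{array}
$$
In case I we always assume $\Re\sigma>0$. In both cases $\rho$ is a product of
powers of the linear factors of $s$, and the exponents add up to $-d-1$.
The only integrals that we quote for these weights are the one-dimensional
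beta-integrals of Euler and Cauchy (see, e.g., \cite[\S 1.1]{Ner2}):
\begin{equation}
\int_J\rho(x)\,dx=g\,\Gamma(d),\qquad \Re d>0. \tag{1.1}
\end{equation}

{\bf 1.3. Ultra-beta-integrals.}
Choose one of the two cases. Give the $j$-th row parameters $\sigma_j,\tau_j$,
and let $\rho_j,d_j,g_j$ be the corresponding entries of the table.
Choose complex numbers $\theta_{j\alpha}$, $1\le\alpha\le j$, and put
$\Theta_j=\theta_{j1}+\dots+\theta_{jj}$, $\Theta_0=0$. Neretin's integrand is
\begin{multline}
\fP_n(\cL)=\prod_{j=1}^{n-1}\left[\;
\prod_{\alpha=1}^j
\frac{\rho_j(\lambda_{j\alpha})}
{\rho_{j+1}(\lambda_{j\alpha})\,s(\lambda_{j\alpha})^{\theta_{j\alpha}}}
\cdot
\frac{\prod\limits_{\alpha\le j,\ p\le j+1}
|\lambda_{j\alpha}-\lambda_{(j+1)p}|^{\theta_{j\alpha}-1}}
{\prod\limits_{\alpha<\beta\le j}
(\lambda_{j\beta}-\lambda_{j\alpha})^{\theta_{j\alpha}+\theta_{j\beta}-2}}
\right]\times\\ \times
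\Delta(\lambda_{n1},\dots,\lambda_{nn})\prod_{p=1}^n\rho_n(\lambda_{np}).
\tag{1.2}
\end{multline}

{\sc Theorem 1.1} (Neretin).
{\it Suppose that all $\Re\theta_{j\alpha}>0$ and that
$\Re(d_j-\Theta_{j-1})>0$ for $1\le j\le n$. Then $\fP_n$ is absolutely
integrable, and}
\begin{equation}
\int_{\cR_n(J)}\fP_n(\cL)\,d\cL=
\prod_{1\le\alpha\le j\le n-1}\Gamma(\theta_{j\alpha})\cdot
\prod_{j=1}^n g_j\,\Gamma(d_j-\Theta_{j-1}). \tag{1.3}
\end{equation}

Cases I and II are formulas (1.7) and (1.8) of \cite{Ner}.

\smallskip

{\bf 1.4. Projective systems of measures.}
In case II, take infinite families of parameters with
$$\tau_j=\overline\sigma_j,\qquad \theta_{j\alpha}>0,\qquad
2\Re\sigma_j>1+\Theta_{j-1}.$$
Then each $\fP_n$ is positive and integrable. Let
$\varkappa_n=c_n\fP_n\,d\cL$ be the corresponding probability measure, and let
$\Upsilon:\cR_{n+1}(\R)\to\cR_n(\R)$ delete the last row.

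\smallskip

{\sc Theorem 1.2} (Neretin \cite[Theorem 1.3]{Ner}).
{\it For every $n$ we have $\Upsilon_*\varkappa_{n+1}=\varkappa_n$.}

\smallskip

{\bf 1.5. Structure of the paper.}
In \S 2 we integrate over one row. Both theorems are deduced in 3.1--3.2.
Subsection 3.3, which they do not depend on, applies the same substitution
to the other three weights of \cite{Ner}.

\medskip

{\large\bf \S\,2. Change of variables}

\medskip

{\bf 2.1. Basic lemma.}
Fix nodes $\lambda_1<\dots<\lambda_m$ in $J$, $m\ge0$, and complex numbers
$\theta_1,\dots,\theta_m$. Let $\Xi_m\subset J^{m+1}$ be the domain
$$\mu_1<\lambda_1<\mu_2<\dots<\lambda_m<\mu_{m+1}.$$
Put $S_m=\theta_1+\dots+\theta_m$ and
\begin{align*}
w_m(x)&=\rho(x)\prod_{\alpha\le m}|x-\lambda_\alpha|^{\theta_\alpha-1},\\
\Phi_m&=\prod_{\alpha\le m}\rho(\lambda_\alpha)\,s(\lambda_\alpha)^{\theta_\alpha}
\prod_{\alpha<\beta\le m}
(\lambda_\beta-\lambda_\alpha)^{\theta_\alpha+\theta_\beta-1}.
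\end{align*}
The index $m-1$ will refer to the same objects without $\lambda_m$ and $\theta_m$.

\smallskip

{\sc Lemma 2.1.}\footnote{This is the content of Lemmas 2.1--2.2 of \cite{Ner}.
In the arXiv version their statements have misprints: a missing factor
$\Gamma(\sigma)$ and several signs before $\theta_\alpha$.}
{\it If all $\Re\theta_\alpha>0$ and $\Re(d-S_m)>0$, then
\begin{equation}
I_m:=\int_{\Xi_m}\prod_{p=1}^{m+1}w_m(\mu_p)\,\Delta(\mu)\,d\mu
=g\,\Gamma(d-S_m)\prod_{\alpha\le m}\Gamma(\theta_\alpha)\cdot\Phi_m ,
\tag{2.1}
\end{equation}
and the integral converges absolutely.}

\smallskip

{\bf 2.2. Rows as polynomials.}
We identify $\mu\in\Xi_m$ with $P(x)=\prod_p(x-\mu_p)$ and recall two classical
facts.

First, a real monic polynomial $P$ of degree $m+1$ belongs to $\Xi_m$
if and only if
\begin{equation}
(-1)^{m+1-\alpha}P(\lambda_\alpha)>0,\qquad \alpha=1,\dots,m, \tag{2.2}
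\end{equation}
where in case I we also include $\alpha=0$, with $\lambda_0=0$.
Indeed, interlacing puts exactly $m+1-\alpha$ roots to the right of
$\lambda_\alpha$. Conversely, (2.2) and the signs of $P$ at $\pm\infty$ force a
root into each of the $m+1$ intervals into which the nodes cut $J$.

Second, let $dP$ be the Lebesgue measure on the non-leading coefficients of $P$.
It does not change if we replace the basis $x^k$ by any monic polynomials $N_k$ of
degree $k$. We have
\begin{equation}
dP=\Delta(\mu)\,d\mu . \tag{2.3}
\end{equation}
To see this at a given point $\mu$, take $N_k=(x-\mu_1)\cdots(x-\mu_k)$.
The derivative $\partial P/\partial\mu_p=-N_{p-1}\prod_{q>p}(x-\mu_q)$ involves only
the $N_k$ with $k\ge p-1$, and its coefficient at $N_{p-1}$ is
$-\prod_{q>p}(\mu_p-\mu_q)$. So the Jacobian matrix is triangular,
with determinant $\pm\Delta(\mu)$.

\smallskip

{\bf 2.3. Division with remainder.}
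Let $m\ge1$, and put
$$t=\lambda_m,\qquad A(x)=s(x)\prod_{\alpha<m}(x-\lambda_\alpha).$$
The polynomial $A$ is monic of degree $m+1$, and $A(t)>0$.

\smallskip

{\sc Lemma 2.2.}
{\it The formula $P=(1+v)(x-t)Q-vA$ defines a diffeomorphism
$(v,Q)\mapsto P$ of $(0,\infty)\times\Xi_{m-1}$ onto $\Xi_m$, and}
\begin{equation}
dP=A(t)\,(1+v)^m\,dv\,dQ. \tag{2.4}
\end{equation}

{\sc Proof.}
The formula gives
\begin{equation}
P(t)=-vA(t),\qquad\quad
P(a)=(1+v)(a-t)\,Q(a)\quad\text{if }A(a)=0. \tag{2.5}
\end{equation}
The last inequality in (2.2) is $P(t)<0$. For any monic $P$ of degree $m+1$
satisfying it, the first relation determines $v>0$. Then $P+vA$ vanishes at $t$
and has leading coefficient $1+v$, which determines a monic $Q$ of degree $m$.
The other points $\lambda_\alpha$ in (2.2) are roots of $A$ lying to the left of $t$,
so $P$ and $Q$ have opposite signs at them. Hence the other inequalities
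in (2.2) say exactly that $Q\in\Xi_{m-1}$.

Let $P_k,Q_k,A_k$ be the coefficients at $(x-t)^k$. Then
$$P_0=-vA(t),\qquad P_{k+1}=(1+v)Q_k-vA_{k+1}\quad(0\le k<m).$$
This system is triangular in $v,Q_0,\dots,Q_{m-1}$, and (2.4) follows.
\hfill$\square$

\smallskip

{\bf 2.4. Deduction of Lemma 2.1.}
For $m=0$ the statement is (1.1). Let $m\ge1$, make the substitution of
Lemma 2.2, and denote the roots of $Q$ by $\nu_1,\dots,\nu_m$.

The function $w_{m-1}$ is a product of powers of the following functions $\ell$:
the distances $|x-\lambda_\alpha|$ with $\alpha<m$, and either $x$, $1+x$ or $1\pm ix$.
Each $\ell$ corresponds to a root of $A$, so (2.5) gives
\begin{equation}
\prod_{p=1}^{m+1}\ell(\mu_p)=(1+v)\,\ell(t)\prod_{q=1}^m\ell(\nu_q). \tag{2.6}
\end{equation}
We may raise (2.6) to a complex power factor by factor. This needs comment
only for $\ell=1\pm ix$. There the sums of the principal logarithms on the two sides
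differ by an element of $2\pi i\mathbb Z$. For fixed $Q$ the difference is continuous
in $v\ge0$, and it vanishes at $v=0$, where $P=(x-t)Q$. So it is zero.

The exponents in $w_{m-1}$ add up to $S_{m-1}-d-m$. Also
$\prod_p|\mu_p-t|=|P(t)|=vA(t)$. Therefore
$$
\prod_{p}w_m(\mu_p)=\bigl(vA(t)\bigr)^{\theta_m-1}
(1+v)^{S_{m-1}-d-m}\,w_{m-1}(t)\prod_q w_{m-1}(\nu_q).
$$
Multiply this by (2.4), and use (2.3) for both $P$ and $Q$. The variables separate:
\begin{equation}
I_m=A(t)^{\theta_m}w_{m-1}(t)\cdot
\int_0^\infty v^{\theta_m-1}(1+v)^{S_{m-1}-d}\,dv\cdot I_{m-1}. \tag{2.7}
\end{equation}
The first factor is $\Phi_m/\Phi_{m-1}$. The second is Euler's integral, equal to
$\Gamma(\theta_m)\Gamma(d-S_m)/\Gamma(d-S_{m-1})$. Since the hypotheses for $m$
imply those for $m-1$, both (2.1) and the absolute convergence follow by induction.
\hfill$\square$

\medskip

{\large\bf \S\,3. Integrals over triangles}

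\medskip

{\bf 3.1. Deduction of Theorem 1.1.}
In a triangle of size $m+1$, call the last two rows $\lambda$ and $\mu$.
Use the notation of 2.1 with $\rho=\rho_{m+1}$ and
$\theta_\alpha=\theta_{m\alpha}$, and put $\fP_0=1$. By (1.2),
$$\fP_{m+1}=\fP_m\cdot\frac{\Delta(\mu)\prod_p w_m(\mu_p)}{\Phi_m}.$$
So Lemma 2.1 gives
\begin{equation}
\int_{\Xi_m}\fP_{m+1}\,d\mu=C_m\,\fP_m,\qquad
C_m=g_{m+1}\,\Gamma(d_{m+1}-\Theta_m)\prod_{\alpha\le m}\Gamma(\theta_{m\alpha}).
\tag{3.1}
\end{equation}
If the integrand is positive, Tonelli's theorem yields
$\int\fP_n\,d\cL=C_0C_1\cdots C_{n-1}$, which is (1.3).

In general, $|\fP_n|$ is again an integrand of the form (1.2). Its parameters
are $\Re\theta_{j\alpha}$, together with $\Re\sigma_j$, $\Re\tau_j$ in case I, or
$(\sigma_j+\overline\tau_j)/2$, $(\overline\sigma_j+\tau_j)/2$ in case II.
This replaces $d_j$ by $\Re d_j$ and preserves the hypotheses. Hence $\fP_n$ is
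absolutely integrable, and (1.3) follows from (3.1) by Fubini's theorem.
\hfill$\square$

\smallskip

{\bf 3.2. Projectivity.}
By (3.1), the map $\Upsilon$ sends $\fP_{n+1}\,d\cL$ to $C_n\fP_n\,d\cL$.
Thus $\Upsilon_*\varkappa_{n+1}$ is a constant multiple of $\varkappa_n$. Both have
total mass $1$, so they are equal. This proves Theorem 1.2.
\hfill$\square$

\smallskip

{\bf 3.3. Variants.}
The remaining weights of \cite{Ner} are listed below. Here $\sigma$, $\tau$, $\psi$
and all the $\theta$'s have positive real parts.
$$
\begin{array}{c|c|c|c|c}
 & J & s(x) & \rho(x) & K(S)\\ \hline
{\rm A} & (0,\infty) & x & x^{\sigma-1}e^{-\psi x}
 & \Gamma(\sigma)\,\psi^{-\sigma-S^{\mathstrut}}\\[4pt]
{\rm B} & \R & 1 & e^{-\psi x^2/2} & \sqrt{2\pi}\,\psi^{-1/2-S}\\[4pt]
{\rm C} & (a,b) & (x-a)(b-x) & (x-a)^{\sigma-1}(b-x)^{\tau-1}
 & \dfrac{(b-a)^{\sigma+\tau-1}\Gamma(\sigma)\Gamma(\tau)}{\Gamma(\sigma+\tau+S)}
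\end{array}
$$
For these weights Lemma 2.1 holds with $K(S_m)$ in place of $g\,\Gamma(d-S_m)$.
The case $m=0$ is the classical formula $\int_J\rho\,dx=K(0)$. For the inductive
step, replace $1+v$ throughout 2.3--2.4 by $1+\varepsilon v$, where $\varepsilon$ is the
coefficient of $x^2$ in $s$.

In cases A and B we have $\varepsilon=0$ and $P=(x-t)Q-vA$, where $A$ is monic of degree
$m$ or $m-1$ respectively. Comparison of the top coefficients gives
$$
\sum\mu_p=t+\sum\nu_q+v\quad({\rm A}),\qquad
\sum\mu_p^2=t^2+\sum\nu_q^2+2v\quad({\rm B}).
$$
So the integral in (2.7) becomes $\int_0^\infty v^{\theta_m-1}e^{-\psi v}\,dv$.

In case C we have $\varepsilon=-1$. We put $\lambda_0=a$ in (2.2) and add the condition
$P(b)>0$. The range of $v$ is now $(0,1)$. Indeed, for $P\in\Xi_m$ the polynomial
$(P+vA)/(x-t)$ has degree at most $m$, alternates in sign at
$a,\lambda_1,\dots,\lambda_{m-1},b$, and is positive at $b$. Hence its coefficient
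$1-v$ at $x^m$ is positive. The integral in (2.7) becomes
$\int_0^1v^{\theta_m-1}(1-v)^{\sigma+\tau+S_{m-1}-1}\,dv$.

In all three cases the integral in $v$ equals
$\Gamma(\theta_m)K(S_m)/K(S_{m-1})$, as required. The argument of 3.1 then proves (1.3)
with $K_j(\Theta_{j-1})$ in place of $g_j\Gamma(d_j-\Theta_{j-1})$, where $K_j$ is $K$
with the parameters of the $j$-th row. Up to misprints in the exponents there, these
are the integrals (3.1)--(3.3) of \cite{Ner}.

\smallskip

{\sc Remark.} Case C of Lemma 2.1 is the Dixon--Anderson integral itself, with nodes
$a,\lambda_1,\dots,\lambda_m,b$. Together with case I of Theorem 1.1, it is the only
input used in \cite[3.4]{Ner} for the integrals over trapezoids, which include
the Selberg integral.

\end{document}
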